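\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mi}{\mathbf{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Minimizing cycles in tournaments and the Linial--Morgenstern conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linial and Morgenstern conjectured that a random blow-up of a transitive tournament asymptotically minimizes the density of 4-cycles among tournaments with a given density $d\in[0,1/8]$ of 3-cycles. Chan, Grzesik, Kr\'al' and Noel proved this for $d\geq 1/72$. Ma and Tang extended the conjecture to every cycle length $\ell\not\equiv 2\pmod 4$ and proved it for $d\geq 1/8-1/(10\ell^2)$.

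We prove the conjecture of Linial and Morgenstern in full, together with its analogue for 5-cycles. For all other lengths $\ell\not\equiv 2\pmod 4$, we prove the conjecture of Ma and Tang for $d\geq 1/32$, a range that does not shrink with $\ell$. We also disprove, for every $\ell\geq 6$ with $\ell\equiv 2\pmod 4$, their conjecture that blow-ups with carousel parts are extremal.
\end{abstract}

\section{Introduction}
This paper is about the least number of directed cycles of a given length in a tournament. For an $n$-vertex tournament $T$, let $t(C_\ell,T)$ be the number of homomorphisms from the directed cycle $C_\ell$ to $T$, divided by $n^\ell$. The density $t(C_3,T)$ lies in $[0,1/8]$ and measures how far $T$ is from being transitive. Linial and Morgenstern \cite{LM} asked how small $t(C_4,T)$ can be when $t(C_3,T)$ is fixed. This is a tournament counterpart of the Erd\H{o}s--Rademacher problem, whose asymptotic form was solved by Razborov \cite{R}.

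The natural construction is a {\it random blow-up} of a transitive tournament. Split the vertices into ordered parts of relative sizes $w_1,\dots,w_k$, direct the arcs between parts according to the order, and direct the arcs inside each part at random. With high probability the density of $C_\ell$ is $\sum_i(w_i/2)^\ell+o(1)$. Taking all parts equal, except for one smaller part, leads to the continuous increasing function $g_\ell$ on $[0,1/8]$ given by $g_\ell(0)=0$ and
$$g_\ell\Big(\frac{mz^3+(1-mz)^3}{8}\Big)=\frac{mz^\ell+(1-mz)^\ell}{2^\ell},\qquad z\in(0,1],\quad m=\lfloor 1/z\rfloor .$$
Below, $o(1)$ denotes a term that tends to zero as $|V(T)|\to\infty$ with $\ell$ fixed.

\begin{conj}[Linial and Morgenstern \cite{LM} for $\ell=4$; Ma and Tang \cite{MT}]\label{conj}
If $\ell\geq4$ and $\ell\not\equiv2\pmod 4$, then every tournament $T$ satisfies
\begin{equation}\label{eq:main}
t(C_\ell,T)\geq g_\ell(t(C_3,T))+o(1).
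\end{equation}
\end{conj}

Chan, Grzesik, Kr\'al' and Noel \cite{CGKN} studied the eigenvalues of tournaments and proved \eqref{eq:main} for $\ell=4$ and $t(C_3,T)\geq1/72$, that is, when the conjectured extremal tournament has at most three parts. Ma and Tang carried this method over to longer cycles.

\begin{theo}[Ma and Tang \cite{MT}]\label{thm:MT}
If $\ell\geq4$ and $\ell\not\equiv2\pmod4$, then \eqref{eq:main} holds whenever $t(C_3,T)\geq\frac18-\frac1{10\ell^2}$.
\end{theo}

They also remarked that the threshold can be lowered to $1/72$ for $\ell=5$, and to $\frac18-\Theta(1/\ell)$ for $\ell\equiv0,1\pmod4$. Our main result removes the restriction on the density for the two shortest lengths. In particular, it proves the conjecture of Linial and Morgenstern.

\begin{theo}\label{thm:45}
For $\ell\in\{4,5\}$, every tournament $T$ satisfies $t(C_\ell,T)\geq g_\ell(t(C_3,T))+o(1)$.
\end{theo}

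For the other lengths we cover the whole range in which the conjectured extremal tournament has at most two parts.

\begin{theo}\label{thm:long}
If $\ell\geq7$ and $\ell\not\equiv2\pmod4$, then \eqref{eq:main} holds whenever $t(C_3,T)\geq\frac1{32}$.
\end{theo}

Random blow-ups show that both theorems are asymptotically tight throughout their ranges. Together they improve Theorem~\ref{thm:MT} for every $\ell$. We do not settle Conjecture~\ref{conj} when $\ell\geq7$ and $t(C_3,T)<1/32$.

For $\ell\equiv2\pmod4$, Ma and Tang \cite{MT} observed that it is better to place a carousel tournament inside each part. This multiplies the density of $C_\ell$ by $1-\beta_\ell$, where
$$\beta_\ell=2\sum_{j\geq1}\Big(\frac{2}{(2j-1)\pi}\Big)^\ell .$$
They conjectured that $t(C_\ell,T)\geq(1-\beta_\ell)g_\ell(t(C_3,T))+o(1)$ for every $T$. This is false for each such $\ell$.

\begin{theo}\label{thm:counter}
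Let $\ell\geq6$ with $\ell\equiv2\pmod4$, and let $q$ be a sufficiently large odd integer. There are tournaments $T_N$ with $|V(T_N)|\to\infty$ and $t(C_3,T_N)\to\sigma:=(1-q^{-2})/8$ such that
$$\limsup_{N\to\infty}t(C_\ell,T_N)<(1-\beta_\ell)g_\ell(\sigma).$$
\end{theo}

The proof of Theorem~\ref{thm:45} does not examine the eigenvalues of $T$. From the out-degrees of $T$ we construct an orthogonal family of vectors that imitates the indicator vectors of the parts of a blow-up. This family defines a matrix with the out-degrees of $T$ and the spectrum of a random blow-up. The vectors may have negative entries, but their partial sums are nonnegative, and this suffices to compare the two densities of $C_4$. For $C_5$ we use the same basic step inside an induction. In both cases an inequality for probability vectors from \cite{LM,MT} finishes the proof. The proof of Theorem~\ref{thm:long} stays within the spectral framework of \cite{CGKN,GKLV,MT}.

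Section~\ref{sec:scores} constructs the orthogonal family. Theorems~\ref{thm:45}, \ref{thm:long} and~\ref{thm:counter} are proved in Sections~\ref{sec:45}, \ref{sec:long} and~\ref{sec:4k+2}, respectively. The last section discusses what remains open.

\section{Score measures}\label{sec:scores}

\subsection{Some preliminaries}
We equip $\mathbb R^n$ with the inner product $\ip fg=\frac1n\sum_if_ig_i$, so the all-ones vector $\one$ has norm $1$. Let $J$ be the $n\times n$ matrix with all entries $1/n$. Following \cite{CGKN}, up to normalization, we call $A$ a {\it tournament matrix} if its entries are nonnegative and $A+A^T=J$. If $T$ has adjacency matrix $M$, then $A=(M+\frac12I)/n$ is a tournament matrix, and
\begin{equation}\label{eq:trace}
t(C_\ell,T)\leq\tr A^\ell\leq t(C_\ell,T)+O_\ell(1/n).
\end{equation}
As $g_\ell$ is uniformly continuous, \eqref{eq:main} follows once we know that $\tr A^\ell\geq g_\ell(\tr A^3)$. We will often use that $A+A^T=J$ implies $\ip f{Af}=\frac12\ip f\one^2$.

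The next lemma uses the expansion from \cite{CGKN}. It does not require nonnegative entries.

\begin{lem}\label{lem:traces}
Let $A$ be a real matrix with $A+A^T=J$, and let $d=A\one$. Then
$$\tr A^3=\frac12-\frac32\|d\|^2\qquad\text{and}\qquad\tr A^5=\frac52\|Ad\|^2-\frac18 .$$
\end{lem}
\begin{proof}
The matrix $B=2A-J$ is skew-symmetric. We have $JB^jJ=\ip\one{B^j\one}J$, and both $\ip\one{B^j\one}$ and $\tr B^j$ vanish for odd $j$. Expanding the powers of $J+B$ gives
$$8\tr A^3=1-3\|B\one\|^2,\qquad 32\tr A^5=1-5\|B\one\|^2+5\|B^2\one\|^2 .$$
Now $\ip d\one=\frac12$ and $\ip d{Ad}=\frac18$. Hence $B\one=2d-\one$ has squared norm $4\|d\|^2-1$, and $B^2\one=4Ad-2d$ has squared norm $16\|Ad\|^2+4\|d\|^2-2$. The lemma follows.
\end{proof}

We also need the following result of Ma and Tang \cite[Theorem 1.4]{MT}. The case $\ell=4$ is due to Linial and Morgenstern \cite{LM}.

\begin{lem}[\cite{LM,MT}]\label{lem:vector}
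If $\ell\geq4$ and $w_1,\dots,w_k$ are nonnegative reals with sum $1$, then
$\sum_i(w_i/2)^\ell\geq g_\ell\big(\sum_i(w_i/2)^3\big)$.
\end{lem}

\subsection{Compressing a score measure}
Let $\mu$ be a positive measure on $\mathbb R$ consisting of finitely many atoms $s_1<\dots<s_m$, where $m\geq1$. We write $L$ for its total mass, $F(t)=\mu((-\infty,t])$, and $s$ for the identity function on $\mathbb R$. Let $\varphi_t=(t-s)_+$, where $x_+=\max\{x,0\}$.

\begin{defi}
We call $\mu$ a {\it score measure} if
\begin{equation}\label{eq:landau}
\int_{s\leq t}s\,d\mu\geq\frac12F(t)^2\quad\text{for all }t,\quad\text{with equality for }t\geq s_m .
\end{equation}
It is {\it tight} if $s_1=\frac12\mu(\{s_1\})$.
\end{defi}

These are Landau's inequalities \cite{L}. They force all atoms to be positive. If $A$ is a tournament matrix, then the distribution of the entries of $d=A\one$ is a score measure of mass $1$, because $\ip{\one_S}{A\one}\geq\ip{\one_S}{A\one_S}=\frac12(|S|/n)^2$ for every $S\subseteq[n]$.

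Suppose that $\mu$ is tight, $m\geq2$ and $w=\mu(\{s_1\})$. The {\it tail} $\tilde\mu$ of $\mu$ is obtained by deleting the first atom and translating by $-w$. It is again a score measure, since for $t\geq s_1$,
$$\int_{s_1<s\leq t}(s-w)\,d\mu-\frac12(F(t)-w)^2=\int_{s\leq t}s\,d\mu-\frac12F(t)^2 .$$

We now describe the basic step. Let $\mu$ be a score measure with $m\geq2$, and let $t\geq s_2$. Define
\begin{equation}\label{eq:param}
a=\int\varphi_t\,d\mu,\quad b=\int\varphi_t^2\,d\mu,\quad w=\frac{a^2}b,\quad c=t-\frac ba,\quad\gamma(t)=c-\frac w2,
\end{equation}
and consider the functions
$$u=\frac{\varphi_t}{t-c},\qquad v=\one_{s\leq t}-u .$$
We have $\int u\,d\mu=\int u^2\,d\mu=w$. So $u$ and $v$ are orthogonal in $L^2(\mu)$, and $\int v^2\,d\mu=F(t)-w$. This number is positive because $u(s_1)\neq u(s_2)$. The {\it compression} of $\mu$ at $t$ is the measure
$$\mu^t=w\,\delta_c+(F(t)-w)\,\delta_t+\mu|_{(t,\infty)} .$$
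It has at most $m$ atoms, and it has fewer than $m$ if $t=s_i$ with $i\geq3$. The map
$$\iota:L^2(\mu^t)\to L^2(\mu),\qquad\iota f=f(c)\,u+f(t)\,v+f\,\one_{s>t},$$
is a linear isometry. Since $u+v=\one_{s\leq t}$ and $cu+tv=s\one_{s\leq t}$, we obtain
\begin{equation}\label{eq:iota}
\iota f=f\quad\text{for every function $f$ on $\mathbb R$ that is affine on }(-\infty,t].
\end{equation}
In particular, the product of two such functions has the same integral under $\mu^t$ and under $\mu$.

\begin{lem}\label{lem:compress}
Let $\mu$ be a score measure with $m\geq2$.
\begin{itemize}
\item[(i)] If $t\geq s_2$ and $\gamma(t)\geq0$, then $\mu^t$ is a score measure.
\item[(ii)] There is $t\geq s_2$ with $\gamma(t)=0$. For any such $t$, the measure $\mu^t$ is tight, $t>w$, and $|v|\leq1$ on the atoms of $\mu$.
\end{itemize}
\end{lem}
\begin{proof}
At points $t'\geq t$, both sides of \eqref{eq:landau} are the same for $\mu^t$ as for $\mu$, by \eqref{eq:iota}. For $c\leq t'<t$, the inequality for $\mu^t$ reads $wc\geq w^2/2$. This proves (i).

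The function $\gamma$ is continuous on $[s_2,\infty)$, and $\gamma(s_2)=s_1-\frac12\mu(\{s_1\})\geq0$. For $t\geq\max\{L,s_m\}$ we have $wc+(L-w)t=\int s\,d\mu=L^2/2$, and so
$$w\gamma(t)=(L-w)\Big(\frac{L+w}2-t\Big)<0 .$$
Hence $\gamma$ has a zero $t\geq s_2$, and $\mu^t$ is tight by definition. The first atom of its tail is $t-w$, so $t>w$. As the atoms of $\mu$ are positive, $0\leq u\leq t/(t-w/2)\leq2$ on them. Thus $|v|\leq1$.
\end{proof}

\subsection{An orthogonal decomposition}
Repeating this step gives the following lemma. For the score measure of a blow-up, one can take $u_i$ to be the indicator function of the $i$-th part.

\begin{lem}\label{lem:decomp}
For every score measure $\mu$ there are nonzero, pairwise orthogonal $u_1,\dots,u_k\in L^2(\mu)$ with the following properties. Put
$$w_i=\|u_i\|^2,\qquad x_i=w_1+\dots+w_i,\qquad c_i=x_i-\frac{w_i}2,\qquad r_j=\sum_{i>j}u_i .$$
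Then, on the atoms of $\mu$,
\begin{itemize}
\item[(a)] $\sum_iu_i=1$ and $\sum_ic_iu_i=s$;
\item[(b)] $|r_j|\leq1$ for $0\leq j\leq k$;
\item[(c)] for each $1\leq j<k$ there is $t_j\in[x_j,c_{j+1}]$ such that $\sum_{i>j}(c_i-t_j)u_i=(s-t_j)_+$.
\end{itemize}
\end{lem}
\begin{proof}
We use induction on $m$. If $m=1$, then $s_1=L/2$, and we take $k=1$ and $u_1=1$.

Let $m\geq2$, and choose $t$ by Lemma~\ref{lem:compress}(ii). The tail of $\mu^t$ has fewer than $m$ atoms, so the induction hypothesis applies to it. Translate the resulting functions back by $w$, give them the value $0$ at $c$, and call them $u_2^*,\dots,u_k^*\in L^2(\mu^t)$. Let $u_1^*$ be the indicator function of $c$, and write $r_j^*=\sum_{i>j}u_i^*$. Then $w_1=w$ and $c_1=c$. For $i\geq2$, the numbers $x_i$ and $c_i$ are those of the tail increased by $w$. For $j\geq2$, let $t_j$ also be the number for the tail increased by $w$, and put $t_1=t$.

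The functions $u_i^*$ then satisfy (a), (b) and the identities in (c) on the atoms of $\mu^t$. We check that $t_1\in[x_1,c_2]$. Lemma~\ref{lem:compress} gives $t>w=x_1$. The function $u_2^*=r_1^*-r_2^*$ is supported on $[t,\infty)$, and it is nonnegative because $r_1^*=1$ there. By (a) and orthogonality,
$$c_2=\frac{\int su_2^*\,d\mu^t}{\int u_2^*\,d\mu^t}\geq t .$$
In particular, $t_j\geq t$ for all $j$.

Now set $u_i=\iota u_i^*$. Inner products are preserved, and (a) and (c) follow from \eqref{eq:iota}. Finally, $r_0=1$, and for $j\geq1$ we have $r_j=r_j^*(t)\,v+r_j^*\one_{s>t}$. Since $|v|\leq1$, this gives (b).
\end{proof}

\section{Cycles of length four and five}\label{sec:45}
By \eqref{eq:trace} and Lemma~\ref{lem:vector}, Theorem~\ref{thm:45} is a consequence of the following exact statement.

\begin{theo}\label{thm:matrix}
Let $A$ be a tournament matrix and let $\ell\in\{4,5\}$. There are positive reals $w_1,\dots,w_k$ with
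$$\sum_iw_i=1,\qquad\sum_i(w_i/2)^3=\tr A^3,\qquad\sum_i(w_i/2)^\ell\leq\tr A^\ell .$$
\end{theo}

Throughout this section, $d=A\one$.

\subsection{Proof of Theorem~\ref{thm:matrix} for $\ell=4$}
Apply Lemma~\ref{lem:decomp} to the distribution of the entries of $d$. Composing with $d$, we regard the $u_i$ as orthogonal vectors in $\mathbb R^n$. Thus $\sum_iu_i=\one$, $\sum_ic_iu_i=d$ and $\sum_iw_i=1$. By (b) and (c), the vectors
$$U_j=u_1+\dots+u_j=\one-r_j\qquad\text{and}\qquad\psi_j=\sum_{i>j}(c_i-t_j)u_i=(d-t_j)_+$$
have nonnegative entries. Here $U_0=0$.

Write $f\otimes g$ for the matrix of the map $h\mapsto\ip gh f$, and define
$$A_0=\sum_{i>j}u_i\otimes u_j+\frac12\sum_iu_i\otimes u_i .$$
Then $A_0+A_0^T=\one\otimes\one=J$ and $A_0\one=\sum_ic_iu_i=d$. The matrix $A_0$ is triangular in the basis $u_1,\dots,u_k$ of their span, and it vanishes on the orthogonal complement. Its nonzero eigenvalues are therefore $w_1/2,\dots,w_k/2$. By Lemma~\ref{lem:traces}, $\tr A^3=\tr A_0^3=\sum_i(w_i/2)^3$. It remains to show that $\tr A^4\geq\tr A_0^4$.

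Let $E=A-A_0$. This matrix is skew-symmetric and $E\one=0$, so $EJ=JE=0$. Consequently
$$(A_0E)^T=-E(J-A_0)=EA_0,$$
and $\Delta=A^2-A_0^2=A_0E+EA_0+E^2$ is symmetric. Expanding $\tr(A_0^2+\Delta)^2$, we get
$$\tr A^4=\tr A_0^4+4\tr(A_0^3E)+2\tr\big((A_0E)^TA_0E\big)+\tr\Delta^2 .$$
The last two terms are nonnegative. So it suffices to prove that $\tr(A_0^3E)\geq0$.

The matrix $X=A_0EA_0$ is skew-symmetric, since $X^T=(J-A_0)EA_0=-X$. Hence
$$\tr(A_0^3E)=\tr(A_0X)=\sum_{i>j}\ip{u_j}{Xu_i}=\sum_{j=1}^{k-1}\ip{A_0^Tu_j}{EA_0r_j}.$$
From the definition of $A_0$,
$$A_0^Tu_j=\frac{w_j}2(U_{j-1}+U_j),\qquad A_0r_j=\sum_{i>j}(c_i-x_j)u_i=\psi_j+(t_j-x_j)r_j .$$
Therefore
\begin{equation}\label{eq:first}
\tr(A_0^3E)=\sum_{j=1}^{k-1}\frac{w_j}2\Big(\ip{U_{j-1}+U_j}{E\psi_j}+(t_j-x_j)\ip{U_{j-1}+U_j}{Er_j}\Big).
\end{equation}
We claim that every term is nonnegative. The key observation is that
\begin{equation}\label{eq:key}
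\ip{U_j}{Ef}\geq0\quad\text{for every entrywise nonnegative }f\in\operatorname{span}(u_{j+1},\dots,u_k).
\end{equation}
Indeed, $A_0f$ lies in the same span and so is orthogonal to $U_j$. Thus $\ip{U_j}{Ef}=\ip{U_j}{Af}$, and $U_j$, $A$, $f$ all have nonnegative entries.

By \eqref{eq:key}, both $\ip{U_{j-1}}{E\psi_j}$ and $\ip{U_j}{E\psi_j}$ are nonnegative. Next, for every $j$,
\begin{equation}\label{eq:zero}
\ip{U_j}{Er_j}=\ip{U_j}{E\one}-\ip{U_j}{EU_j}=0 .
\end{equation}
Since $t_j\geq x_j$, it only remains to show that $\ip{U_{j-1}}{Er_j}\geq0$ for $2\leq j<k$. The vector
$$\psi_{j-1}-\psi_j=(c_j-t_{j-1})\,r_{j-1}+(t_j-c_j)\,r_j$$
lies in the span of $u_j,\dots,u_k$, and it is nonnegative because $t_{j-1}\leq c_j<t_j$. By \eqref{eq:key} and \eqref{eq:zero} with $j-1$ in place of $j$,
$$0\leq\ip{U_{j-1}}{E(\psi_{j-1}-\psi_j)}=(t_j-c_j)\ip{U_{j-1}}{Er_j}.$$
As $t_j>c_j$, the claim follows. So the sum \eqref{eq:first} is nonnegative, and the proof is complete. \qed

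\subsection{Proof of Theorem~\ref{thm:matrix} for $\ell=5$}
By Lemma~\ref{lem:traces}, we need a lower bound on $\|Ad\|$. We first isolate the information about $Ad$ that will be used.

\begin{defi}
A {\it profile} is a pair $(\mu,y)$, where $\mu$ is a score measure and $y\in L^2(\mu)$, such that the function
$$\Phi(t)=\int\varphi_t\,(y-ts)\,d\mu+\frac12\Big(\int\varphi_t\,d\mu\Big)^2$$
is nonnegative on $\mathbb R$ and vanishes on $[s_m,\infty)$. For a profile we put
$$P_3=\frac{L^3}2-\frac32\int s^2\,d\mu,\qquad P_5=\frac52\int y^2\,d\mu-\frac{L^5}8 .$$
\end{defi}

For any score measure $\mu$ and any $y$, the function $\Phi$ is continuous and vanishes on $(-\infty,s_1]$. On $[s_i,s_{i+1}]$ it is a polynomial of degree at most two, whose coefficient of $t^2$ is $\frac12F(s_i)^2-\int_{s\leq s_i}s\,d\mu\leq0$. So $\Phi$ is concave between consecutive atoms, and its nonnegativity on $(-\infty,s_m]$ needs to be checked only at the atoms. Comparing coefficients shows that $\Phi$ vanishes on $[s_m,\infty)$ if and only if
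\begin{equation}\label{eq:moments}
\int(y+s^2)\,d\mu=\frac{L^3}2\qquad\text{and}\qquad\int sy\,d\mu=\frac{L^4}8 .
\end{equation}

Given the tournament matrix $A$, let $\mu$ be the distribution of the entries of $d$, and let $y(s_i)$ be the average of $Ad$ over the coordinates where $d=s_i$. Since $(d-t)_+=d-t\one+(t-d)_+$, we have
$$\Phi(t)=\ip{(t-d)_+}{A(d-t)_+}.$$
So $(\mu,y)$ is a profile. Lemma~\ref{lem:traces} and the Cauchy--Schwarz inequality give $P_3=\tr A^3$ and $P_5\leq\tr A^5$. The case $\ell=5$ of Theorem~\ref{thm:matrix} thus follows from the next lemma.

\begin{lem}\label{lem:profile}
For every profile there are positive reals $w_1,\dots,w_k$ with $\sum_iw_i=L$, $\sum_i(w_i/2)^3=P_3$ and $\sum_i(w_i/2)^5\leq P_5$.
\end{lem}
\begin{proof}
We use induction on $m$. If $m=1$, then $s_1=L/2$ and $y=L^2/4$, and we take $k=1$, $w_1=L$. Let $m\geq2$.

First we show that profiles can be compressed. Suppose that $t\geq s_2$ and $\gamma(t)\geq0$, and let $y^t=\iota^*y$, where $\iota^*$ is the adjoint of $\iota$. By \eqref{eq:iota}, passing from $(\mu,y)$ to $(\mu^t,y^t)$ does not change $\Phi$ on $[t,\infty)$. The only atom of $\mu^t$ below $t$ is its first atom. Together with Lemma~\ref{lem:compress}(i), this shows that $(\mu^t,y^t)$ is a profile. It has the same $L$ and $P_3$, and $P_5$ does not increase because $\|\iota^*y\|\leq\|y\|$. Hence it suffices to prove the lemma for $(\mu^t,y^t)$.

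By Lemma~\ref{lem:compress}(ii) and induction, we may therefore assume that $\mu$ is tight. The functions $y$ for which $(\mu,y)$ is a profile form a nonempty closed set, so we may also assume that $y$ has the least norm among them. Let $i\geq2$ be the smallest index with $\Phi(s_i)=0$. It exists since $\Phi(s_m)=0$.

\medskip
\noindent{\bf Case 1.} $i=2$.
\medskip

Let $w=\mu(\{s_1\})$, so $s_1=w/2$. On $[s_1,s_2]$ we have $\Phi(t)=w(t-s_1)(y(s_1)-w^2/4)$, and hence $y(s_1)=w^2/4$. Let $\tilde\mu$ be the tail of $\mu$, of mass $\tilde L=L-w$. Define $\tilde y$ on its atoms by
$$y(s+w)=\tilde y(s)+ws+\frac{w^2}2 .$$
Substitution gives $\tilde\Phi(t-w)=\Phi(t)$ for $t\geq s_1$, where $\tilde\Phi$ belongs to $(\tilde\mu,\tilde y)$. So $(\tilde\mu,\tilde y)$ is a profile with $m-1$ atoms. Using $\int s\,d\tilde\mu=\tilde L^2/2$ and \eqref{eq:moments} for this profile, we find
\begin{align*}
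\int s^2\,d\mu&=\int s^2\,d\tilde\mu+w\tilde L^2+w^2\tilde L+\frac{w^3}4,\\
\int y^2\,d\mu&=\int\tilde y^2\,d\tilde\mu+\frac{w\tilde L^4}4+\frac{w^2\tilde L^3}2+\frac{w^3\tilde L^2}2+\frac{w^4\tilde L}4+\frac{w^5}{16}.
\end{align*}
That is, $P_3=\tilde P_3+(w/2)^3$ and $P_5=\tilde P_5+(w/2)^5$. We are done by induction.

\medskip
\noindent{\bf Case 2.} $i\geq3$.
\medskip

Put $t=s_i$. We show that $\gamma(t)\geq0$. This finishes the proof, because $\mu^t$ has fewer than $m$ atoms.

Let $\xi$ be the component of $y\one_{s\leq t}$ orthogonal to $\one_{s\leq t}$ and $s\one_{s\leq t}$. Replacing $y$ by $y-\varepsilon\xi$ does not change $\Phi$ on $[t,\infty)$. For small $\varepsilon>0$ it keeps $\Phi$ positive at $s_2,\dots,s_{i-1}$, and so it gives a profile. The minimality of $\|y\|$ forces $\xi=0$. Hence there is an affine function $h$ with $y-ts=h$ on $s_1,\dots,s_i$.

Take $a,w,c$ from \eqref{eq:param}. Since $\int s\varphi_t\,d\mu=ac$, the equation $\Phi(t)=0$ reads $ah(c)+a^2/2=0$. So $h(c)=-a/2$. Let $S_-=(-\infty,t)$ and $S_+=(-\infty,t]$. The one-sided derivatives of $\Phi$ at $t$ are
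$$\Phi'_\pm(t)=\int_{S_\pm}(h+a)\,d\mu-ac .$$
By \eqref{eq:iota}, the integral over $S_+$ equals $w(h(c)+a)+(\mu(S_+)-w)(h(t)+a)$. The integral over $S_-$ is obtained by removing the atom at $t$. Therefore
$$\Phi'_\pm(t)=(\mu(S_\pm)-w)(h(t)+a)-a\gamma(t).$$
As $t$ is a minimum point of $\Phi$, we have $\Phi'_-(t)\leq0\leq\Phi'_+(t)$. Subtracting gives $h(t)+a\geq0$. Moreover, $w=a^2/b\leq\mu(S_-)$ by the Cauchy--Schwarz inequality. Now $\Phi'_-(t)\leq0$ yields
$$a\gamma(t)\geq(\mu(S_-)-w)(h(t)+a)\geq0,$$
as required.
\end{proof}

This completes the proof of Theorem~\ref{thm:matrix}, and with it the proof of Theorem~\ref{thm:45}.

\section{Longer cycles}\label{sec:long}
In this section we prove Theorem~\ref{thm:long}. We begin with two elementary inequalities. The first is a variant of one used by Grzesik, Kr\'al', Lov\'asz and Volec \cite{GKLV}.

\begin{lem}\label{lem:re}
If $\ell\not\equiv2\pmod4$ and $\re\lambda\geq0$, then $-\re\lambda^\ell\leq\ell|\lambda|^{\ell-1}\re\lambda$.
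\end{lem}
\begin{proof}
We may assume that $\lambda=e^{\mi(\pi/2-\theta)}$ with $0\leq\theta\leq\pi/2$, so $\re\lambda=\sin\theta$. For odd $\ell$ we have $|\re\lambda^\ell|=|\sin\ell\theta|\leq\ell\sin\theta$. If $4$ divides $\ell$, then $\re\lambda^\ell=\cos\ell\theta$. This is nonnegative when $\ell\theta\leq\pi/2$, and otherwise $\ell\sin\theta\geq2\ell\theta/\pi\geq1$.
\end{proof}

\begin{lem}\label{lem:binom}
For $\ell\geq7$ and $0\leq x\leq1$, we have
$4+\ell(1+x)^{(\ell-3)/2}\leq\sum_{j\geq0}\binom\ell{2j+2}x^j$.
\end{lem}
\begin{proof}
Let $k=\lfloor\ell/2\rfloor-1\geq(\ell-3)/2$. The left side is at most $4+2\ell+\sum_{j=1}^{k-1}\ell\binom kjx^j$, and $4+2\ell\leq\binom\ell2$. For $1\leq j\leq k-1$,
$$\binom\ell{2j+2}=\frac{\ell(\ell-1)}{(2j+2)(2j+1)}\binom{\ell-2}{2j}\geq\frac\ell{2j+1}\binom{2k}{2j}\geq\ell\binom kj .$$
The last step uses $\binom{2k}{2j}=\binom kj\prod_{i=1}^{k-j}\frac{2j+2i-1}{2i-1}$.
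\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $A$ be the tournament matrix of $T$, and put $p_j=\tr(2A)^j$. Then $p_1=1$, $p_2\geq0$, and $p_3\geq1/4$ by \eqref{eq:trace}. By the Perron--Frobenius theorem, the spectral radius $\rho$ of $2A$ is an eigenvalue. Let $\Lambda$ be the multiset of the other eigenvalues. They have nonnegative real parts, because $A+A^T$ is positive semidefinite (see \cite{BG,CGKN}). These real parts add up to $\kappa:=1-\rho$.

Since $\re\lambda^3\leq(\re\lambda)^3$ for $\lambda\in\Lambda$, we have $p_3\leq\rho^2$ and $p_3\leq\rho^3+\kappa^3$. In particular, $\kappa\leq1/2\leq\rho$. Let
$$\phi_j(x)=\Big(\frac{1+\sqrt x}2\Big)^j+\Big(\frac{1-\sqrt x}2\Big)^j=2^{1-j}\sum_{i\geq0}\binom j{2i}x^i ,$$
and take $x=(2\rho-1)^2$, so that $\phi_j(x)=\rho^j+\kappa^j$. As $\phi_3(0)\leq p_3\leq\phi_3(x)$, we can write $p_3=\phi_3(x_0)$ with $0\leq x_0\leq x$. Then $2^\ell g_\ell(\tr A^3)=\phi_\ell(x_0)$, and our goal is $p_\ell\geq\phi_\ell(x_0)$. Put
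$$K=\frac{2^{3-\ell}}3\sum_{j\geq0}\binom\ell{2j+2}x^j .$$
From $x^{j+1}-x_0^{j+1}\geq(x-x_0)x^j$ and $\phi_3(x)-p_3=\frac34(x-x_0)$ we obtain
\begin{equation}\label{eq:slope}
\phi_\ell(x)-\phi_\ell(x_0)\geq K(\phi_3(x)-p_3).
\end{equation}
We claim that every $\lambda=a+b\mi\in\Lambda$ satisfies
\begin{equation}\label{eq:each}
\kappa^{\ell-1}a-\re\lambda^\ell\leq K(\kappa^2a-\re\lambda^3).
\end{equation}
Summing \eqref{eq:each} over $\Lambda$ gives $\phi_\ell(x)-p_\ell\leq K(\phi_3(x)-p_3)$. Together with \eqref{eq:slope}, this proves the theorem.

If $b=0$, then $0\leq a\leq\kappa$ and $\kappa^{\ell-1}-a^{\ell-1}\leq\frac{\ell-1}2\kappa^{\ell-3}(\kappa^2-a^2)$. So \eqref{eq:each} follows from $K\geq\frac13 2^{3-\ell}\binom\ell2\geq\frac{\ell-1}2\kappa^{\ell-3}$.

Suppose that $b\neq0$. Then $\bar\lambda\in\Lambda$ as well, so $2a\leq\kappa$. Also $0\leq p_2\leq\rho^2+2(a^2-b^2)+(\kappa-2a)^2$, and hence
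$$2|\lambda|^2\leq\rho^2+4a^2+(\kappa-2a)^2\leq\rho^2+\kappa^2=\frac{1+x}2 .$$
We have $\kappa^2a-\re\lambda^3=aQ$, where
$$Q=\kappa^2-a^2+3b^2=\kappa^2-4a^2+3|\lambda|^2\geq\max\Big\{\frac34\kappa^2,\,3|\lambda|^2\Big\}.$$
By Lemma~\ref{lem:re}, the left side of \eqref{eq:each} is at most
$$a\big(\kappa^{\ell-1}+\ell|\lambda|^{\ell-1}\big)\leq\frac{aQ}3\big(4\kappa^{\ell-3}+\ell|\lambda|^{\ell-3}\big)\leq aQ\cdot\frac{2^{3-\ell}}3\big(4+\ell(1+x)^{(\ell-3)/2}\big).$$
By Lemma~\ref{lem:binom}, this is at most $KaQ$. This proves \eqref{eq:each}.
\end{proof}

\section{Cycles of length $4k+2$}\label{sec:4k+2}
A carousel tournament arises from a transitive tournament by reversing all arcs across a suitable cut; see for instance Fang and Huang \cite{FH}. We use a cut that makes the result slightly irregular.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $n=qN$ and split $[n]$ into $q$ intervals of length $N$. Let $\epsilon\in\{\pm1\}^n$ be $1$ on the odd-numbered intervals and $-1$ on the others. Put $D=\operatorname{diag}(\epsilon)$, $S=(\operatorname{sgn}(i-j)/n)_{i,j}$ and $B=DSD$. Then $(J+B)/2$ is the tournament matrix of a tournament $T_N$.

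The eigenvalues of $S$, and hence of $B$, are $\frac\mi n\cot\frac{(2j-1)\pi}{2n}$ for $j\in[n]$ (see \cite{FH}). Since $\ell\equiv2\pmod4$, dominated convergence gives $\tr B^\ell\to-\beta_\ell$ as $N\to\infty$.

Next, $\|B^j\one\|=\|S^j\epsilon\|$. Identify vectors with step functions on $[0,1]$. In the limit, $S$ acts by $(Sf)(x)=\int_0^xf-\int_x^1f$. As $q$ is odd, $(S\epsilon)(x)=2\int_0^x\epsilon-1/q$. On each of the $q$ intervals this function runs linearly between $-1/q$ and $1/q$. It has mean zero on each interval, so $|S^2\epsilon|\leq q^{-2}$. Thus
$$\|B\one\|^2=\frac1{3q^2}+o(1),\qquad\|B^2\one\|^2\leq q^{-4}+o(1).$$
In particular, $t(C_3,T_N)\to\sigma$ by the formula in the proof of Lemma~\ref{lem:traces}. The operator norm of $B$ is at most $1$, so $|\ip\one{B^j\one}|\leq q^{-4}+o(1)$ for all $j\geq4$.

Expand $\tr(J+B)^\ell$. A word containing $J$ contributes the product of $\ip\one{B^j\one}$ over its maximal cyclic runs $B^j$. Exactly $\ell$ words have a single run, of length two. Therefore
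$$2^\ell t(C_\ell,T_N)=1-\beta_\ell-\frac\ell{3q^2}+O_\ell(q^{-4})+o(1).$$
On the other hand, $2^\ell g_\ell(\sigma)=z^\ell+(1-z)^\ell$, where $z>1/2$ and $3z(1-z)=q^{-2}$. This equals $1-\frac\ell{3q^2}+O_\ell(q^{-4})$. Hence
$$2^\ell\big(t(C_\ell,T_N)-(1-\beta_\ell)g_\ell(\sigma)\big)=-\frac{\ell\beta_\ell}{3q^2}+O_\ell(q^{-4})+o(1),$$
which proves the theorem for large $q$.
\end{proof}

\section{Concluding remarks}
Conjecture~\ref{conj} remains open for $\ell\geq7$ and $t(C_3,T)<1/32$. The facts about eigenvalues used in Section~\ref{sec:long} cannot give a smaller threshold valid for all $\ell$. To see this, let $\theta$ be the largest odd multiple of $\pi/\ell$ not exceeding $\pi/2$, and let $r=1/(4+4\cos\theta)$. The numbers $r,r,re^{\mi\theta},re^{-\mi\theta}$ have nonnegative real parts, sum $1/2$ and nonnegative power sums, and $r$ has the largest modulus. Their $\ell$-th power sum is $0$, while their third power sum tends to $1/32$ as $\ell\to\infty$.

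The proofs in Section~\ref{sec:45} go beyond such facts by using the nonnegativity of the entries of $A$ directly. They also rely on the convexity of $\tr A^4$ and $\tr A^5$ on matrices with fixed out-degrees, for which we have no substitute when $\ell\geq7$. It would be interesting to decide whether Theorem~\ref{thm:matrix} holds for every $\ell\not\equiv2\pmod4$. By Lemma~\ref{lem:vector}, this is equivalent to Conjecture~\ref{conj}.

\end{document}
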